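\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\BIG}{\operatorname{Big}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{Step #1}}\\}

\title[Regularity of coupled stability thresholds]{On the optimal regularity of coupled stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

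\begin{document}

\begin{abstract}
Fujita proved that coupled stability thresholds and coupled global log canonical thresholds are continuous over the interiors of the supports of graded linear series. We first bound the second derivative of the inverse of the coupled stability threshold from below, in terms of the volume functions and with an optimal constant. Secondly, we deduce that this threshold is locally a difference of convex functions, and we show that every positive homogeneous germ of this kind occurs. Thirdly, we prove that it is locally semiconcave over the big cone. Finally, we construct a klt pair whose global log canonical threshold fails to have a one-sided directional derivative at a big class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stability threshold $\delta(X;L)$ of \cite{FO,BJ} detects K-stability when $X$ is a Fano manifold and $L=-K_X$. Its coupled version $\delta(X;\{L_i\}_{i=1}^k)$, due to Rubinstein--Tian--Zhang \cite{RTZ}, gives a criterion for the existence of coupled K\"ahler--Einstein metrics \cite{Zh2}. Since the classes $L_i$ vary in open cones, one would like to know what kind of function of them the threshold is.

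For $k=1$, Dervan \cite{Der} proved the continuity of the global log canonical threshold $\alpha$ over the ample cone, and Kewei Zhang \cite{Zh1} proved that of $\delta$ over the big cone. Fujita \cite{Fuj} extended both results to the following setting. Let $(X,B)$ be an $n$-dimensional projective klt pair, and let $V^1_{\vec\bullet},\dots,V^k_{\vec\bullet}$ be Veronese equivalence classes of multigraded linear series on $X$, each containing an ample series. Let $\sC_i$ be the interior of the support of $V^i_{\vec\bullet}$, and put $\sC:=\prod_i\sC_i$. For a rational point $a=(a^1,\dots,a^k)\in\sC$, put
\[
\alpha(a):=\alpha\left(X,B;\{V^i_{\bullet a^i}\}_{i=1}^k\right),\quad
\delta(a):=\delta\left(X,B;\{V^i_{\bullet a^i}\}_{i=1}^k\right),\quad
g_i(a):=\vol\left(V^i_{\bullet a^i}\right)^{1/n}.
\]
The $g_i$ extend to positive concave functions on $\sC$ by \cite{LM}. Fujita's theorem \cite[Theorems 1.3 and 10.9]{Fuj} says that $\alpha$ and $\delta$ extend continuously to $\sC$, and in particular to $\BIG(X)^k$.

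These proofs rest on monotonicity, which in fact gives local Lipschitz estimates (Lemma \ref{lip}; see \cite{LP} for an analogue in positive characteristic). The present paper concerns second derivatives. Our main result says that $1/\delta$ fails to be convex only to the extent that the $g_i$ fail to be linear.

\begin{thm}[{see Theorem \ref{main} and Example \ref{sharp}}]\label{intro1}
Along every open segment in $\sC$, we have the inequality of Radon measures
\[
\left(\frac1\delta\right)''\geq\frac{n^2}{\delta}\sum_{i=1}^k\frac{g_i''}{g_i}.
\]
For each $n\geq2$, the constant $n^2$ cannot be lowered, even for $k=1$ and complete linear series.
\end{thm}

A function is called \emph{DC} if it is a difference of two convex functions. A locally DC function has one-sided directional derivatives everywhere, and by Alexandrov's theorem it has a second order Taylor expansion almost everywhere. This is exactly the regularity of $\delta$.

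\begin{thm}[{see Theorem \ref{main} and Proposition \ref{converse}}]\label{intro2}
The function $\delta\colon\sC\to\R_{>0}$ is locally DC. Conversely, every germ of a positive DC function, homogeneous of degree $-1$, at a point of $\R^r_{>0}$ is the germ of $\delta$ for a graded linear series on $\pr^1$.
\end{thm}

Theorem \ref{main} also gives a formula for the directional derivatives. For complete linear series one can say more, because the volume is $C^1$ over the big cone \cite{BFJ,LM}, and even locally $C^{1,1}$ by a theorem of Cao--Tosatti \cite{CT}.

\begin{thm}[{see Corollary \ref{big} and Example \ref{corners}}]\label{intro3}
The function $\delta\colon\BIG(X)^k\to\R_{>0}$ is locally semiconcave: every point has a neighborhood on which $\delta-c\|\cdot\|^2$ is concave for some $c>0$. On the other hand, there is a klt surface pair for which $\delta$ has infinitely many corners along a compact segment in the big cone.
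\end{thm}

The other half of Fujita's theorem admits no such improvement.

\begin{thm}[{=Theorem \ref{alpha}}]\label{intro4}
There exist a smooth complex projective sixfold $X$, a klt boundary $B$, a class $L\in\BIG(X)$ and a Cartier divisor $H$ such that $t\mapsto\alpha(X,B;L-tH)$ has no right derivative at $t=0$. In particular, $\alpha$ is not locally DC on $\BIG(X)$.
\end{thm}

We do not know whether such an example exists with $B=0$ or with $L$ ample.

Theorem \ref{intro1} comes from an inequality for barycenters of parallel sections of a convex set (\S\ref{s2}), which we apply to Okounkov bodies in \S\ref{s3} and \S\ref{s4}. The examples are in \S\ref{s5} and \S\ref{s6}.

The base field is algebraically closed of characteristic zero; in Example \ref{corners} and in \S\ref{s6} it is $\C$. Our terminology for graded linear series is that of \cite{Fuj}. Norms are Euclidean.

\section{Barycenters of convex bodies}\label{s2}

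For a locally DC function $u$ on an interval, $u'$ denotes the right derivative and $u''$ the distributional second derivative, which is a Radon measure. A smooth function of finitely many locally DC functions is locally DC, in any number of variables \cite{Har}. In one variable, its second derivative is given by the usual chain rule.

\begin{proposition}\label{bary}
Let $I$ be an open interval, and let $K\subset I\times\R^n$ be a convex set whose fibers $K_t$ $(t\in I)$ are compact with nonempty interior. Put $g(t):=\vol(K_t)^{1/n}$. Let $\sigma(t)$, $b(t)$ and $\tau(t)$ be the minimum, the mean and the maximum of the coordinate $x_1$ on $K_t$. Then $b$ is locally DC, and
\[
n(\tau-b)\frac{g''}{g}\leq b''\leq-n(b-\sigma)\frac{g''}{g}.
\]
\end{proposition}

\begin{proof}
Changing the sign of $x_1$ exchanges the two inequalities, so we prove the first. The function $\tau$ is concave, and so is $g$ by the Brunn--Minkowski inequality. In particular both are continuous.

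\step{1}
Let $\ell$ be an affine function with $\ell>\tau$ on an open interval $J\subset I$, and put $y:=\ell-b>0$. The set
\[
\{(t,x,s)\mid t\in J,\ x\in K_t,\ 0\leq s\leq\ell(t)-x_1\}
\]
is convex, and its fiber over $t$ has volume $g(t)^ny(t)$. Hence $\phi:=(g^ny)^{1/(n+1)}$ is concave on $J$. It follows that $y=\phi^{n+1}g^{-n}$ and $b$ are locally DC, and that
\[
\frac{y''}{y}=(n+1)\frac{\phi''}{\phi}-n\frac{g''}{g}+n(n+1)\left(\frac{\phi'}{\phi}-\frac{g'}{g}\right)^2dt.
\]
We have $\phi''\leq0$, $y''=-b''$ and $(n+1)(\phi'/\phi-g'/g)=y'/y-g'/g$. Therefore
\begin{equation}\label{e1}
b''\geq n(\ell-b)\frac{g''}{g}-\frac{n}{n+1}(\ell-b)\left(\frac{\ell'-b'}{\ell-b}-\frac{g'}{g}\right)^2dt
\end{equation}
on the open set $\{\ell>\tau\}$. These open sets cover $I$.

\step{2}
We optimize $\ell$ at each point. Take densities with respect to $\mu:=|b''|+|g''|+dt$. For $\mu$-almost every $t$, the inequality \eqref{e1} between densities holds at $t$ for all $\ell$ with rational coefficients and $\ell(t)>\tau(t)$. The pairs $(\ell(t),\ell')$ so obtained are dense in $(\tau(t),\infty)\times\R$. Let them tend to
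\[
\left(\tau(t),\ b'(t)+(\tau(t)-b(t))\frac{g'(t)}{g(t)}\right).
\]
Since $\tau(t)>b(t)$, the last term of \eqref{e1} tends to zero, and the inequality follows.
\end{proof}

\section{Okounkov bodies and $S$-invariants}\label{s3}

In this section, $X$ is a normal projective variety of dimension $n$, and $V_{\vec\bullet}$ is a single graded linear series containing an ample series. Let $\sC\subset\R^r_{>0}$ be the interior of its support.

Given a prime divisor $E$ over $X$, choose a resolution on which $E$ is a divisor, and an admissible flag on it starting with $E$. The pullback of $V_{\vec\bullet}$ contains an ample series \cite[Proposition 2.4]{Fuj}. Consider its Okounkov cone, a closed convex cone in $\R^r_{\geq0}\times\R^n_{\geq0}$, and let $\Delta(a)$ be the fiber over $a\in\sC$. For rational $a$, this is the Okounkov body of $V_{\bullet a}$ \cite[Theorem 4.21]{LM}. By convexity, $\Delta(a)$ is then compact with nonempty interior for every $a\in\sC$. Put
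\[
g(a):=\left(n!\vol\Delta(a)\right)^{1/n},\quad
T(a;E):=\max_{\Delta(a)}x_1,\quad
S(a;E):=\frac{1}{\vol\Delta(a)}\int_{\Delta(a)}x_1\,dx.
\]
For rational $a$, these are $\vol(V_{\bullet a})^{1/n}$, $T(V_{\bullet a};E)$ and $S(V_{\bullet a};E)$ by \cite[Definition 3.1 and Remark 4.8]{Fuj}. All three are positive and homogeneous of degree one. The functions $g$ and $T(\cdot\,;E)$ are concave, and $g$ does not depend on $E$.

The next lemma is essentially contained in \cite{Zh1} and \cite[Lemma 4.12]{Fuj}.

\begin{lemma}\label{lip}
The functions $\log T(\cdot\,;E)$ and $\log S(\cdot\,;E)$ are locally Lipschitz on $\sC$, uniformly in $E$.
\end{lemma}

\begin{proof}
If $b-a\in\sC$, then $\Delta(b)$ contains a translate of $\Delta(a)$ by a vector of $\R^n_{\geq0}$. So $g$, $T$ and $g^nS$ are at least as large at $b$ as at $a$. For nearby distinct points $a,b$ of a compact subset of $\sC$, we have $b-(1-\varepsilon)a\in\sC$ and $(1+\varepsilon)a-b\in\sC$ with $\varepsilon=c\|a-b\|$, where $c$ depends only on the compact set. Hence
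\[
1-\varepsilon\leq\frac{T(b;E)}{T(a;E)}\leq1+\varepsilon,\qquad
\frac{(1-\varepsilon)^{n+1}}{(1+\varepsilon)^n}\leq\frac{S(b;E)}{S(a;E)}\leq\frac{(1+\varepsilon)^{n+1}}{(1-\varepsilon)^n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Sbound}
Along every open segment in $\sC$, the function $S=S(\cdot\,;E)$ satisfies
\[
n^2S\,\frac{g''}{g}\leq S''\leq-nS\,\frac{g''}{g}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{bary} to the bodies $\Delta(a)$. We have $g''\leq0$ and $\sigma\geq0$. Moreover $\tau-b\leq n(b-\sigma)$, by the Minkowski--Radon inequality for the barycenter of a convex body in $\R^n$ \cite[\S34]{BF}.
\end{proof}

Each big class lies in the interior of a cone spanned by big rational classes forming a basis of $N^1(X)$. Taking the associated complete linear series, we may apply the above over $\BIG(X)$, as in \cite[Corollary 10.11]{Fuj}. In particular, $T(L;E)$ and $S(L;E)$ are defined for all $L\in\BIG(X)$.

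The following is proved in \cite{CT} for projective manifolds. We include a short algebraic argument.

\begin{proposition}[Cao--Tosatti]\label{CT}
The function $g=\vol^{1/n}$ is locally $C^{1,1}$ on $\BIG(X)$.
\end{proposition}

\begin{proof}
Let $L$ be Cartier and $A$ very ample. Since $X$ is normal, two general sections of $mA$ give an exact Koszul sequence
\[
0\to H^0(mL)\to H^0(mL+mA)^{\oplus2}\to H^0(mL+2mA).
\]
Thus $\vol(L)+\vol(L+2A)\geq2\vol(L+A)$. By homogeneity and continuity, $g^n$ is convex along every line with direction $A$. Along such lines we get $0\geq g''\geq-(n-1)(g')^2g^{-1}dt$, and the last density is locally bounded on $\BIG(X)$. So, in a basis of very ample classes, the Hessian of $-g$ is a positive semidefinite matrix of measures whose diagonal entries are locally bounded functions. Hence all its entries are locally bounded functions.
\end{proof}

\section{Stability thresholds}\label{s4}

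We return to the setting of the introduction. Write $S_i$ and $T_i$ for the functions attached to $V^i_{\vec\bullet}$ in \S\ref{s3}, and put
\[
f_E(a):=\frac{\sum_iS_i(a^i;E)}{A_{X,B}(E)}.
\]
At rational points of $\sC$, the thresholds are positive and are given by
\begin{equation}\label{sup}
\frac1{\delta(a)}=\sup_Ef_E(a),\qquad
\frac1{\alpha(a)}=\sup_E\frac{\sum_iT_i(a^i;E)}{A_{X,B}(E)},
\end{equation}
where $E$ runs over the prime divisors over $X$ \cite[Definition 10.1 and Proposition 10.5]{Fuj}. By Lemma \ref{lip}, both suprema are finite and locally Lipschitz on all of $\sC$. So \eqref{sup} holds everywhere for Fujita's continuous extensions, and the $f_E$ are locally Lipschitz uniformly in $E$.

We write $u'(a;h):=\lim_{t\to+0}(u(a+th)-u(a))/t$.

\begin{thm}\label{main}
Put $f:=1/\delta$.
\begin{enumerate}
\item Along every open segment in $\sC$, we have $f''\geq n^2f\sum_ig_i''/g_i$.
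\item Let $U$ be an open convex set with compact closure in $\sC$, and put
\[
\Phi:=-c\sum_ig_i,\qquad c:=n^2\max_i\sup_U\frac f{g_i}.
\]
Then $\Phi$, $\Phi+f$ and all the functions $\Phi\pm f_E$ are convex on $U$. In particular, $f$ and $\delta$ are locally DC.
\item For every $a\in\sC$ and every direction $h$, we have
\[
f'(a;h)=\lim_{\varepsilon\to+0}\ \sup\left\{f_E'(a;h)\mid f_E(a)\geq f(a)-\varepsilon\right\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $\mu:=-\sum_ig_i''/g_i\geq0$. Since $0<S_i(a^i;E)/A_{X,B}(E)\leq f(a)$, Proposition \ref{Sbound} gives
\begin{equation}\label{two}
-n^2f\mu\leq f_E''\leq nf\mu.
\end{equation}
Choose a convex function $\Psi$ on the segment with $\Psi''=n^2f\mu$. Each $f_E+\Psi$ is convex, and hence so is the supremum $f+\Psi$.

(2) Along each segment in $U$ we have $\Phi''\geq n^2f\mu$. So the convexity assertions follow from \eqref{two} and (1). Finally, $\delta=1/f$ is a smooth function of $f$.

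(3) All the directional derivatives exist by (2). Take $U\ni a$, and for small $t>0$ put
\[
R_t(u):=\frac{u(a+th)-u(a)}t-u'(a;h).
\]
This is nonnegative for convex $u$, so $|R_t(f_E)|\leq R_t(\Phi)$ for all $E$. Moreover $R_t(\Phi)\to0$ as $t\to+0$. Let $d$ be the right hand side of the asserted formula, which is finite by the uniform Lipschitz bound. Choose $E_j$ with $f_{E_j}(a)\to f(a)$ and $f'_{E_j}(a;h)\to d$. Then
\[
f(a+th)\geq\limsup_jf_{E_j}(a+th)\geq f(a)+td-tR_t(\Phi),
\]
whence $f'(a;h)\geq d$.

Conversely, choose $E_t$ with $f_{E_t}(a+th)\geq f(a+th)-t^2$. The uniform Lipschitz bound gives $f_{E_t}(a)\to f(a)$, and we have
\[
\frac{f(a+th)-f(a)}t\leq f'_{E_t}(a;h)+R_t(\Phi)+t.
\]
Hence $f'(a;h)\leq d$.
\end{proof}

\begin{corollary}\label{big}
The function $\delta$ is locally semiconcave on $\BIG(X)^k$. Moreover, the functions $L\mapsto S(L;E)/A_{X,B}(E)$ are bounded in $C^{1,1}$ on compact subsets of $\BIG(X)$, uniformly in $E$.
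\end{corollary}

\begin{proof}
By Proposition \ref{CT}, locally $c'\|\cdot\|^2-\Phi$ is convex for some $c'$. So $c'\|\cdot\|^2\pm f_E$ and $c'\|\cdot\|^2+f$ are convex. The first fact bounds the Hessians of the $f_E$, which gives the second assertion. The second fact gives the first assertion, because $f$ is positive and locally Lipschitz, and
\[
\delta''=-f^{-2}f''+2f^{-3}(f')^2dt
\]
along segments.
\end{proof}

\begin{remark}
The proofs use nothing about the set of divisors in \eqref{sup} except that the supremum is finite and positive. They therefore apply to the local coupled stability thresholds of \cite[Definition 10.1]{Fuj}, and also in the presence of fixed weights $c_1,\dots,c_k>0$.
\end{remark}

\begin{proposition}\label{converse}
Let $\psi$ be a positive DC function, homogeneous of degree one, near a point $a_0\in\R^r_{>0}$. There is a graded linear series on $\pr^1$, containing an ample series, such that $a_0\in\sC$ and $1/\delta=\psi$ near $a_0$. Here $k=1$ and $B=0$.
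\end{proposition}

\begin{proof}
By restricting to an affine hyperplane and homogenizing, we can write $\psi=\chi_1-\chi_2$ with $\chi_1,\chi_2$ convex and homogeneous. Subtracting a linear form from both, we may assume that $\chi_2\geq0$ and $\chi_2(a_0)=0$. Choose a rational linear form $\ell$ with $\frac89\psi(a_0)<\ell(a_0)<\psi(a_0)$. On a small open convex cone $U\subset\R^r_{>0}$ around $a_0$, the convex homogeneous functions $\varphi_1:=2\chi_1-\frac32\ell$ and $\varphi_2:=2\chi_2$ satisfy
\[
0\leq\varphi_2\leq\ell/4,\qquad 0<\ell/2\leq\varphi_1\leq3\ell/4.
\]
Take $m$ such that $\ell/4$ is integral on $(m\Z)^r$. For $a\in U\cap(m\Z)^r$, put
\[
V_a:=\left\{s\in H^0\left(\pr^1,\sO(3\ell(a)/2)\right)\ \middle|\ \ord_0s\geq\varphi_1(a),\ \ord_\infty s\geq\varphi_2(a)\right\}.
\]
Let $V_0$ be the base field, and let all other pieces be zero. The $\varphi_i$ are subadditive, so this is a graded linear series, and $\sC=U$. It contains an ample series, since
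\[
V_a\supset\tfrac34\ell(a)[0]+\tfrac14\ell(a)[\infty]+H^0\left(\pr^1,\sO(\ell(a)/2)\right).
\]
Its volume function is $g=\frac32\ell-\varphi_1-\varphi_2$. The $S$-invariants of $0$, of $\infty$ and of any other point are $\varphi_1+g/2$, $\varphi_2+g/2$ and $g/2$. Hence $1/\delta=\varphi_1+g/2=\chi_1-\chi_2$.
\end{proof}

\section{Almost reduced boundaries}\label{s5}

In this section, $X$ is a smooth projective variety and $D=\sum_iD_i$ is a simple normal crossing divisor with one or two components. In the second case we assume that $D_{12}:=D_1\cap D_2$ is nonempty and irreducible. For nonnegative rational weights $w=(w_i)$, let $v_w$ be the monomial valuation with $v_w(D_i)=w_i$. It is trivial or proportional to some $\ord_E$, so $T(L;v_w)$ and $S(L;v_w)$ are defined by scaling.

The following proposition will allow us to compute thresholds exactly.

\begin{proposition}\label{local}
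Fix a compact set $K\subset\BIG(X)$ and numbers $b_i\in\Q_{>0}$. For every sufficiently small $\eta\in\Q_{>0}$, the boundary $B:=\sum_i(1-\eta b_i)D_i$ satisfies
\[
\frac{\eta}{\alpha(X,B;L)}=\sup_{\sum b_iw_i=1}T(L;v_w),\qquad
\frac{\eta}{\delta(X,B;L)}=\sup_{\sum b_iw_i=1}S(L;v_w)
\]
for all $L\in K$.
\end{proposition}

\begin{proof}
We first prove an estimate of Izumi type. There is a constant $c$ such that
\begin{equation}\label{izumi}
\ord_EG\leq v_w(G)+c\,A_{X,D}(E),\qquad w_i:=\ord_ED_i,
\end{equation}
for every prime divisor $E$ over $X$ and every effective $\Q$-divisor $G$ whose class lies in a fixed bounded neighborhood of $K$.

\step{1}
Let $x$ be a general closed point of the center of $E$, so that $x\in D_i$ if and only if $w_i>0$. Choose local coordinates $x_1,\dots,x_n$ at $x$ such that $D_i=(x_i=0)$ whenever $w_i>0$. Put $\theta_i:=x_i\partial_i$ for these indices, and $\theta_i:=\partial_i$ for the others. Let $\omega_1,\dots,\omega_n$ be the dual $1$-forms. Their product $\omega$ generates $K_X+D$ at $x$, so it has order $A_{X,D}(E)-1$ along $E$. For $0\neq h\in\sO_{X,x}$, the form
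\[
\frac{\theta_ih}{h}\,\omega=\pm\frac{dh}h\wedge\bigwedge_{j\neq i}\omega_j
\]
has at most a simple pole along $E$. Therefore
\begin{equation}\label{theta}
\ord_E(\theta_ih)\geq\ord_Eh-A_{X,D}(E).
\end{equation}

\step{2}
Let $mG$ be integral, with local equation $f$ at $x$. By \eqref{theta} and $A_{X,D}(E)\geq0$, to prove \eqref{izumi} it suffices to find a polynomial $\Theta$ in the $\theta_i$, with constant coefficients and of degree $O(m)$, such that $\ord_E(\Theta f)=v_w(f)$. The implied constants must not depend on $G$, $E$ or $x$. We use repeatedly that effective $\Q$-divisors with bounded classes on a fixed smooth projective variety have bounded multiplicities.

If $w=0$, a derivative of $f$ of order $O(m)$ is a unit. Suppose that exactly one weight, say $w_1$, is positive, and put $i:=\ord_{D_1}f=O(m)$. The divisor $(mG-iD_1)|_{D_1}$ has multiplicity $O(m)$ at $x$. So a derivative of $f$ of order $O(m)$ in $x_2,\dots,x_n$ is $x_1^i$ times a unit.

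Suppose now that $w_1,w_2>0$, and expand $f=\sum f_{ij}(x_3,\dots,x_n)x_1^ix_2^j$. Let $\Lambda$ be the set of $(i,j)$ with $f_{ij}\neq0$ and $iw_1+jw_2=v_w(f)$. Its elements are minimal, for the product order, among the pairs with $f_{ij}\neq0$. Put
\[
j_0:=\ord_{D_2}f=O(m),\qquad i_0:=\ord_{D_{12}}\left((mG-j_0D_2)|_{D_2}\right)=O(m).
\]
Then $f_{i_0j_0}\neq0$, and minimality gives $i\leq i_0$ for all $(i,j)\in\Lambda$. By symmetry, $j=O(m)$ as well.

Fix $(i,j)\in\Lambda$. By minimality, $f\in(x_1^ix_2^j,x_1^{i+1},x_2^{j+1})$. Membership in the corresponding ideal sheaf is tested at the generic point of $D_{12}$, so it holds all along $D_{12}$. Reducing modulo $(x_1^{i+1},x_2^{j+1})$, we get a nonzero global section of $(mG-iD_1-jD_2)|_{D_{12}}$ with Taylor series $f_{ij}$ at $x$. Hence $\partial^\gamma f_{ij}$ is a unit for some derivative $\partial^\gamma$ of order $O(m)$ in $x_3,\dots,x_n$. Put
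\[
\Theta:=\partial^\gamma\prod_{(i',j')\in\Lambda\setminus\{(i,j)\}}(\theta_1-i').
\]
Distinct elements of $\Lambda$ have distinct first entries. So $\Theta$ has degree $O(m)$, and $\Theta f$ is a unit times $x_1^ix_2^j$ modulo the ideal generated by the monomials in $x_1,x_2$ of weight greater than $v_w(f)$. This holds in the completion, and hence in $\sO_{X,x}$. Thus $\ord_E(\Theta f)=v_w(f)$, and \eqref{izumi} is proved.

\step{3}
Apply \eqref{izumi} to members of $\Q$-linear systems and to basis type divisors, and pass to the limit. We get
\[
T(L;E)\leq T(L;v_w)+c\,A_{X,D}(E),\qquad S(L;E)\leq S(L;v_w)+c\,A_{X,D}(E),
\]
first for rational $L$ near $K$, and then for all $L\in K$ by continuity. On the other hand,
\[
A_{X,B}(E)=\eta\sum_ib_iw_i+A_{X,D}(E),\qquad A_{X,B}(v_w)=\eta\sum_ib_iw_i.
\]
Both suprema in the statement are at least $c_0:=\min_{L\in K}S(L;D_1)/b_1>0$. If $\eta c\leq c_0$ and $\eta b_i\leq1$ for all $i$, the assertion follows from \eqref{sup}.
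\end{proof}

\begin{example}\label{sharp}
Let $n\geq2$, and let $X$ be the blowup of $\pr^n$ at a point $p$, with exceptional divisor $F$. Let $D$ be the pullback of a hyperplane not containing $p$, and put $L_t:=D-tF$ for $0\leq t\leq1/2$. For rational $t$, the space $H^0(X,mL_t)$ is spanned by the monomials of degree between $mt$ and $m$ in affine coordinates centered at $p$. Thus $g(t)=(1-t^n)^{1/n}$. For $B=(1-\eta)D$ with $\eta$ small, Proposition \ref{local} shows that $f(t)=1/\delta(X,B;L_t)$ satisfies
\[
\eta f(t)=S(L_t;D)=\frac{\int_t^1(1-s)\,ns^{n-1}ds}{1-t^n}=\frac{1-nt^n+O(t^{n+1})}{n+1}.
\]
These functions are analytic at $t=0$, and
\[
\frac{f''}f=-n^2(n-1)t^{n-2}(1+O(t)),\qquad\frac{g''}g=-(n-1)t^{n-2}(1+O(t)).
\]
So the constant $n^2$ in Theorem \ref{intro1} is optimal.
\end{example}

\begin{example}\label{corners}
Let $H$ be a line in $\pr^2$. Let $\nu_t$ be the monomial valuation with weights $(1,t)$ along the two branches of a nodal cubic at its node. Liu--Xu--Zhuang \cite[\S6]{LXZ} computed the concave function $t\mapsto S(H;\nu_t)$. It is linear on each of infinitely many intervals accumulating at $(7+3\sqrt5)/2\in(6,7)$, with pairwise distinct positive slopes.

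Seven successive point blowups along a branch give a smooth surface $X$ with exceptional curves $D_1,D_2$ meeting transversally at one point, such that $v_{(1-s,s)}=\nu_{6+s}$ for $0\leq s\leq1$. For $x\geq0$, the class $L_x:=H+xD_1$ is big with fixed part $xD_1$. Let $x$ range over a compact interval whose interior contains the slopes above that occur in $(6,7)$. For $B=(1-\eta)(D_1+D_2)$ with $\eta$ small, we get
\[
\frac\eta{\delta(X,B;L_x)}=\max_{0\leq s\leq1}\left(S(H;\nu_{6+s})+(1-s)x\right).
\]
When $x$ is one of these slopes, the maximum is attained on a whole interval of $s$, so the left and right derivatives in $x$ differ. Thus $\delta$ has infinitely many corners on a compact segment of $\BIG(X)$.
\end{example}

\section{Global log canonical thresholds}\label{s6}

In this section we work over $\C$ and prove Theorem \ref{intro4}. We need a surface on which the $T$-invariant of a family of valuations lies between two close parabolas, and a second surface whose pseudo-effective cone oscillates between two distant parabolas.

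Let $Y$ be the blowup of $\pr^1\times\pr^1$ at $86$ distinct $\Q$-rational points of the curve $y=x^3$. Let $C$ be the strict transform of the closure of this curve, and let $R$ be the class of a fiber of $y$. Then
\[
R^2=0,\qquad R\cdot C=3,\qquad C^2=-80.
\]
For $0<b\leq3/80$, the class $R+bC$ is nef with volume $6b-80b^2>0$. So $L_Y:=R+C$ is big. Fix a transcendental number $x_0$, and put $p:=(x_0,x_0^3)\in C$. In the coordinates $\xi:=x-x_0$ and $\zeta:=y-x^3$ at $p$, let $\nu_\varepsilon$ be the monomial valuation with $\nu_\varepsilon(\xi)=\varepsilon$ and $\nu_\varepsilon(\zeta)=1$. In particular $\nu_0=\ord_C$.

\begin{lemma}\label{surface}
For all sufficiently small $\varepsilon\in\Q_{\geq0}$, we have
\[
1+\tfrac32\varepsilon-30\varepsilon^2\leq T(L_Y;\nu_\varepsilon)\leq1+\tfrac32\varepsilon-25\varepsilon^2.
\]
\end{lemma}

\begin{proof}
Intersecting with $R$ gives $T(L_Y;C)=1$, so let $\varepsilon>0$. The positive root of $80\chi^2+2\chi=\varepsilon$ is
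\[
\chi(\varepsilon)=\tfrac12\varepsilon-10\varepsilon^2+400\varepsilon^3+O(\varepsilon^4).
\]
Put $\varepsilon_1:=\varepsilon/(1-3\varepsilon)$ and $\chi_1:=\chi(\varepsilon_1)=\frac12\varepsilon-\frac{17}2\varepsilon^2+O(\varepsilon^3)$. It suffices to prove that
\[
1+3\chi(\varepsilon)\leq T(L_Y;\nu_\varepsilon)\leq1+3\chi_1.
\]

\step{1}
The condition $\nu_\varepsilon\geq mt$ imposes at most $m^2t^2/(2\varepsilon)+O(m)$ linear conditions on sections of $m(R+bC)$. Hence
\[
T(L_Y;\nu_\varepsilon)\geq1-b+\sqrt{\varepsilon(6b-80b^2)}\qquad(0<b\leq3/80).
\]
For $b=3\chi(\varepsilon)/(1+80\chi(\varepsilon))$, the right hand side is $1+3\chi(\varepsilon)$.

\step{2}
Let $\Gamma\neq C$ be an irreducible curve through $p$, and put $\nu:=\nu_\varepsilon(\Gamma)$. We claim that
\begin{equation}\label{xu}
\varepsilon\,\Gamma^2\geq\nu(\nu-\varepsilon).
\end{equation}
The argument is a weighted form of the differentiation method of Ein--Lazarsfeld \cite{EL} and G.~Xu \cite{Xu}. The surface $Y$ and all line bundles on it are defined over $\Q$. So a derivation $\partial$ of the field $\C$ with $\partial x_0=1$ acts on $H^0(Y,\sO(\Gamma))$. Viewing sections as polynomials in $x,y$, it acts on their coefficients, and $\partial\xi=-1$, $\partial\zeta=0$. If $s$ defines $\Gamma$, it follows that $\nu_\varepsilon(\partial s)\geq\nu-\varepsilon$.

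The order of $(\partial s)|_C$ at $p$ is exactly one less than that of $s|_C$. Thus $\partial s$ is not a constant multiple of $s$, and its divisor $\Gamma'\sim\Gamma$ does not contain $\Gamma$. The local intersection number of $\Gamma$ and $\Gamma'$ at $p$ is at least $\nu_\varepsilon(\Gamma)\nu_\varepsilon(\Gamma')/\varepsilon$. This proves \eqref{xu}.

\step{3}
For any irreducible curve $\Gamma$, put $\beta:=(\Gamma\cdot R)/3$ and $e:=\Gamma\cdot C$. We show that
\begin{equation}\label{linear}
\nu:=\nu_\varepsilon(\Gamma)\leq\beta+\chi_1(e+80\beta).
\end{equation}
Equality holds for $\Gamma=C$. Otherwise $\beta,e\geq0$, and we may assume that $\nu>\beta$, so that $p\in\Gamma$. If $\beta=0$, then $\Gamma$ is the fiber through $p$, and \eqref{linear} reads $\varepsilon\leq3\chi_1$. This is true for small $\varepsilon$.

If $\beta>0$, then $\nu>1/3$, so $\nu-\varepsilon\geq(1-3\varepsilon)\nu$. The orthogonal projection of $\Gamma$ to the span of $R$ and $C$ has square $2\beta e+80\beta^2$. By \eqref{xu} and the Hodge index theorem,
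\[
\nu^2\leq\varepsilon_1\Gamma^2\leq\varepsilon_1(2\beta e+80\beta^2)
=\left(\beta+\chi_1(e+80\beta)\right)^2-(\beta-\chi_1e)^2.
\]
This proves \eqref{linear}. Both of its sides are additive in $\Gamma$, so $\nu_\varepsilon(G)\leq1+3\chi_1$ for every effective $G\sim_\Q R+C$.
\end{proof}

Every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mor}. Let $Z$ be a K3 surface whose Picard lattice is $\Z^3$ with the form $2(a^2-3b^2-2z^2)$. The equation $a^2-3b^2=-1$ has no solution modulo $3$. Hence every $(-2)$-class has $z\neq0$ and $a^2-3b^2=2z^2-1>0$. In particular, none is orthogonal to the class $(a,b,z)=(1,0,0)$, and we may choose the marking so that this class is ample.

From now on we use the real coordinates
\[
(P,Q,z):=(a+\sqrt3b,\ a-\sqrt3b,\ z)
\]
on $N^1(Z)$.

\begin{lemma}\label{K3}
There is a concave function $\rho\colon\R_{\geq0}\to\R_{\geq0}$ such that, for $y\geq0$, the class $(1+y,y,z)$ is pseudo-effective if and only if $|z|\leq\rho(y)$. It satisfies
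\[
\rho(y)^2\leq y(1+y),\qquad\limsup_{y\to+0}\frac{\rho(y)^2}y=1,\qquad\liminf_{y\to+0}\frac{\rho(y)^2}y=\frac23.
\]
\end{lemma}

\begin{proof}
By adjunction and Riemann--Roch, the pseudo-effective cone is the closed convex cone generated by the integral classes with $a>0$ and square at least $-2$. These classes have $P,Q\geq0$. Put $\lambda:=2+\sqrt3$, the fundamental unit of $\Z[\sqrt3]$. The effective $(-2)$-classes with $|z|=1$ are $(\lambda^{-j},\lambda^j,\pm1)$ for $j\in\Z$. All the other generators satisfy $PQ\geq\frac74z^2$.

Let $\kappa$ be the even convex function that interpolates $z^2$ linearly between the points $\pm\lambda^j$, with $\kappa(0)=0$. The $(-2)$-classes just listed show that the section $P=1$ of the cone contains $\{Q\geq\kappa(z)\}$. For the reverse inclusion, we must check that every generator satisfies
\[
Q+\lambda^{2j+1}P\geq\lambda^j(1+\lambda)|z|\qquad(j\in\Z).
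\]
For the listed classes this is the convexity of $z^2$. For the others it follows from $PQ\geq\frac32z^2$, the identity $(1+\lambda)^2=6\lambda$, and the inequality of arithmetic and geometric means.

Thus $\rho$ is determined by $\kappa\left(\rho(y)/(1+y)\right)=y/(1+y)$, and it is concave because the cone is convex. On each interval $[\lambda^j,\lambda^{j+1}]$, the ratio $\kappa(z)/z^2$ has minimum $1$ and maximum $(1+\lambda)^2/(4\lambda)=3/2$. The remaining assertions follow.
\end{proof}

\begin{thm}\label{alpha}
There exist a smooth complex projective sixfold $X$, a klt boundary $B$, a class $L\in\BIG(X)$ and a Cartier divisor $H$ such that $t\mapsto\alpha(X,B;L-tH)$ has no right derivative at $t=0$.
\end{thm}

\begin{proof}
We use split projective bundles in the manner of Cutkosky \cite{Cut} and Nakayama \cite[Chapter IV]{Nak}.

\step{1}
In the coordinates $(P,Q,z)$, put
\[
M_0:=(3,2,\tfrac32),\qquad M_1:=(0,0,1),\qquad M_2:=(-1,-1,-1).
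\]
The classes $M_1$ and $M_2$ are integral. Let
\[
\pi\colon W:=\pr(\sO\oplus M_1)\times_Z\pr(\sO\oplus M_2)\to Z,
\]
with tautological divisors $H_1,H_2$, so that
\begin{equation}\label{dec}
\pi_*\sO(l_1H_1+l_2H_2)=\bigoplus_{0\leq u_i\leq l_i}\sO(u_1M_1+u_2M_2).
\end{equation}
Let $\Sigma_i$ be the zero divisor of the canonical section of $H_i-\pi^*M_i$. The summand with index $u$ vanishes to order $u_i$ along $\Sigma_i$. For $0\leq t\leq1/4$, put
\begin{align*}
N_t&:=\pi^*M_0+H_1+(2-t)H_2,\\
K_t&:=\left\{u\in[0,1]\times[0,2-t]\ \middle|\ M_0+u_1M_1+u_2M_2\text{ is pseudo-effective}\right\}.
\end{align*}
The point $u=(1/6,5/3)$ is interior to the rectangle and gives the big class $(4/3,1/3,0)$. So $N_t$ is the sum of the pullback of a big class, a small relatively ample class and an effective class. Hence $N_t$ is big.

In the variables $y:=2-u_2$ and $z:=u_1-u_2+\frac32$, we have $M_0+u_1M_1+u_2M_2=(1+y,y,z)$. By Lemma \ref{K3},
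\begin{equation}\label{Kt}
K_t=\left\{(y,z)\ \middle|\ t\leq y\leq2,\ |z-y|\leq\tfrac12,\ |z|\leq\rho(y)\right\}.
\end{equation}

\step{2}
Let $\tilde Y$ be the blowup of $Y$ at $p$, with exceptional curve $F$, and let $\tilde C$ be the strict transform of $C$. For $0\leq\varepsilon\leq1$, the valuation $\nu_\varepsilon$ is monomial with weights $(1-\varepsilon,\varepsilon)$ along $(\tilde C,F)$. Let $\tilde\nu_\varepsilon$ be the monomial valuation on $\tilde Y\times W$ with weight $1-\varepsilon$ along the pullbacks of $\tilde C$ and $\Sigma_2$, and weight $\varepsilon$ along those of $F$ and $\Sigma_1$.

Fix an integer $q\geq2$ such that Lemma \ref{surface} holds for $\varepsilon\leq1/q$. Blow up $\tilde C\times\Sigma_2$, and write $D_1$ for the exceptional divisor and its strict transforms. Next blow up the preimage of $F\times\Sigma_1$. Then, $q-1$ times, blow up the intersection of $D_1$ with the latest exceptional divisor. Let $X$ be the resulting smooth sixfold, and $D_2$ the last exceptional divisor.

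These blowups are toroidal, with $\ord_{D_1}=\tilde\nu_0$ and $\ord_{D_2}=q\tilde\nu_{1/q}$. The divisor $D_1+D_2$ has simple normal crossings, and $D_1\cap D_2$ is a $\pr^1\times\pr^1$-bundle over $Z$. The monomial valuation with weights $(1-q\varepsilon,\varepsilon)$ along $(D_1,D_2)$ is $\tilde\nu_\varepsilon$.

Let $L$ and $H$ be the pullbacks to $X$ of $L_Y\boxtimes N_0$ and $H_2$. Apply Proposition \ref{local} with $(b_1,b_2)=(1,q)$. For small $\eta$, the boundary $B:=(1-\eta)D_1+(1-q\eta)D_2$ satisfies
\begin{equation}\label{phi}
\varphi(t):=\frac\eta{\alpha(X,B;L-tH)}=\sup_{\varepsilon\in[0,1/q]\cap\Q}T(L-tH;\tilde\nu_\varepsilon)\qquad(0\leq t\leq1/4).
\end{equation}

\step{3}
We claim that
\begin{equation}\label{Tsum}
T(L-tH;\tilde\nu_\varepsilon)=T(L_Y;\nu_\varepsilon)+\max_{u\in K_t}\left(\varepsilon u_1+(1-\varepsilon)u_2\right).
\end{equation}
Allow $(M_0,t)$ to vary in a small open neighborhood of the given values. Both sides are concave, hence continuous, in $(M_0,t)$. So we may assume that $M_0$ and $t$ are rational.

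By \eqref{dec}, a section of $m(L-tH)$ is a sum of components
\[
s_u\in H^0(Y,mL_Y)\otimes H^0(Z,mM_0+u_1M_1+u_2M_2).
\]
Its value under $\tilde\nu_\varepsilon$ is the minimum of $\nu_\varepsilon(s_u)+\varepsilon u_1+(1-\varepsilon)u_2$ over the nonzero components. Here $\nu_\varepsilon(s_u)$ is the least value of $\nu_\varepsilon$ on the coefficients of $s_u$ in a basis of the second factor. A nonzero component has $u/m\in K_t$, which gives the inequality $\leq$. Conversely, each rational interior point of $K_t$ gives a big class on $Z$, and a multiple of that class has a nonzero section. This gives the inequality $\geq$.

\step{4}
We have $\varepsilon u_1+(1-\varepsilon)u_2=2-y+\varepsilon(z-\frac32)$. Combining \eqref{phi}, \eqref{Tsum} and Lemma \ref{surface}, we get
\[
\max\left(\varepsilon z-30\varepsilon^2-y\right)\leq\varphi(t)-3\leq\max\left(\varepsilon z-25\varepsilon^2-y\right),
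\]
where both maxima are over $\varepsilon\in[0,1/q]$ and $(y,z)\in K_t$.

For small $t$, \eqref{Kt} allows us to take $y=t$, $z=\rho(t)$ and $\varepsilon=\rho(t)/60$ on the left. On the right, $\varepsilon z-25\varepsilon^2\leq\rho(y)^2/100$. The function $\rho(y)^2/100-y$ is decreasing on $[0,2]$, since concavity and $\rho(0)=0$ give $(\rho^2)'\leq2\rho^2/y\leq6$. Therefore
\[
\frac{\rho(t)^2}{120}-t\leq\varphi(t)-3\leq\frac{\rho(t)^2}{100}-t
\]
for all small $t\geq0$. In particular $\varphi(0)=3$, and Lemma \ref{K3} gives
\[
\liminf_{t\to+0}\frac{\varphi(t)-\varphi(0)}t\leq\frac1{150}-1<\frac1{120}-1\leq\limsup_{t\to+0}\frac{\varphi(t)-\varphi(0)}t.
\]
So $\varphi$ has no right derivative at $0$, and neither has $\alpha=\eta/\varphi$.
\end{proof}

\end{document}
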